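\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\om}{\omega}
\newcommand{\sse}{\subseteq}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\lr}{\langle\,\rangle}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}

\begin{document}

\title[Iterated limits and initial Tukey chains]{Iterated limits and the
Tukey chain below the generic ultrafilter for
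$\cP(\om^k)/\Fin^{\otimes k}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dobrinen proved that the Tukey types of the nonprincipal ultrafilters below
the generic ultrafilter $\cG_k$ for $\cP(\om^k)/\Fin^{\otimes k}$ form a
chain of length $k$. Her proof constructs new topological Ramsey spaces and
extends the Pudl\'ak--R\"odl Theorem to them. We give a short proof which
uses no partition theorem. In a larger model with the same reals, $\cG_k$ is
a sum of ultrafilters along the tree $\om^{\le k}$. Each of its Tukey
predecessors is an iterated limit along the summands, and its Tukey type is
determined by the highest level of the tree at which these limits are
nonconstant. The same argument gives the Rudin--Keisler structure below
$\cG_k$.
\end{abstract}

\maketitle

\section{Introduction}

Most of what is known about the exact structure of the Tukey types below a
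given ultrafilter has come from canonical Ramsey theory. Todorcevic
\cite{RT} used the theorem of Pudl\'ak and R\"odl \cite{PR} to show that
selective ultrafilters are Tukey minimal. Dobrinen and Todorcevic
\cite{DT14,DT15}, and then Dobrinen, Mijares and Trujillo \cite{DMT}, found
other initial Tukey structures by proving canonization theorems on new
topological Ramsey spaces. More recently, \"Ozalp \cite{Oz} treated stable
ordered-union ultrafilters by a similar method. The present paper concerns
Dobrinen's classification \cite{D} for the generic ultrafilters $\cG_k$,
which are not p-points. We show that it can be obtained without this
machinery.

We first recall the definitions. All ultrafilters are on countable sets. We
write $\cV\le_T\cU$ if some map from $\cU$ to $\cV$ sends every base of
$\cU$ to a base of $\cV$. We write $\cV\le_{RK}\cU$ if
$\cV=g(\cU)=\{B:g^{-1}[B]\in\cU\}$ for some function $g$; this implies
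$\cV\le_T\cU$. Mutual reducibility is denoted by $\equiv_T$ and
$\equiv_{RK}$. The ideal $\Fin^{\otimes 1}$ consists of the finite subsets of
$\om$, and $Z\sse\om^{k+1}$ belongs to $\Fin^{\otimes(k+1)}$ if
$\{v\in\om^k:(i)^\frown v\in Z\}\in\Fin^{\otimes k}$ for all but finitely
many $i$. The generic ultrafilter on $\om^k$ added by
$\cP(\om^k)/\Fin^{\otimes k}$ is $\cG_k$, and $\pi_l$ is the restriction of a
sequence to its first $l$ coordinates.

Blass, Dobrinen and Raghavan \cite{BDR} found the Rudin--Keisler
predecessors of $\cG_2$, and showed that its Tukey type lies strictly between
that of $\pi_1(\cG_2)$ and the maximum. Dobrinen \cite{D} then proved that,
for each $k\ge2$,
\[
\pi_1(\cG_k)<_T\pi_2(\cG_k)<_T\dots<_T\pi_k(\cG_k)=\cG_k,
\]
and that every nonprincipal ultrafilter Tukey reducible to $\cG_k$ is Tukey
equivalent to a member of this chain. She also proved the corresponding
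Rudin--Keisler statement. Her argument finds a topological Ramsey space
$\mathcal{E}_k$ which is dense in the forcing, canonizes the equivalence
relations on its fronts, represents cofinal maps by finitary ones, and then
analyzes the resulting canonical maps.

In this paper we prove all of these statements about $\cG_k$
(Proposition \ref{prop.strict} and Theorems \ref{thm.main} and \ref{thm.rk})
from the basic facts about forcing and ultrafilters. We arrange that $\cG_k$
is a sum of ultrafilters $\cW_u$, one at each inner node $u$ of the tree
$\om^{\le k}$. A rank argument shows that any $\cV\le_T\cG_k$ is an iterated
limit along the $\cW_u$. Such a limit is computed by growing a finite subtree
one node at a time, with an ultrafilter attached to each stage and an integer
to each final stage. Call a node \emph{active} if adding it changes the
attached ultrafilter, and let $l$ be the greatest length of active nodes that
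cannot be avoided. The main observation is that the active nodes can be read
off from the final integer. This gives $\pi_l(\cG_k)\le_{RK}\cV$. Since nodes
of length greater than $l$ change nothing, we also get
$\cV\le_T\pi_l(\cG_k)$. We never need to decide when two subtrees produce the
same integer, and so no canonization theorem is required.

Several ingredients come from earlier work. The idea of studying $\cG_2$
through sums of selective ultrafilters is due to Blass
\cite[Sections 2 and 3]{BDR}, and we claim no novelty for the routine forcing
argument in Section \ref{sec.generic}. Theorem \ref{thm.rep} is an analogue of
the result in \cite{RT} that the Tukey predecessors of a selective ultrafilter
are isomorphic to its countable Fubini powers. Its proof combines the
diagonalization behind the continuity theorem for p-points
\cite[Theorem 20]{DT11} with a rank of the kind used by Baumgartner and Dordal
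\cite{BaD}. Equality of the attached ultrafilters plays the part that mixing,
in the sense of Pr\"omel and Voigt \cite{PV}, plays in \cite{D}.

Section \ref{sec.basics} sets up sums along a tree, and Section
\ref{sec.generic} shows that $\cG_k$ may be taken to be such a sum. Iterated
limits are classified in Section \ref{sec.limits}. In Section \ref{sec.cofinal}
we show that every Tukey predecessor is an iterated limit, and Section
\ref{sec.Tukey} draws the conclusions for $\cG_k$.

\section{Basics of cofinal maps and sums along a tree}\label{sec.basics}

A map $f:\cU\to\cV$ is \emph{monotone} if it preserves inclusion, and
\emph{cofinal} if every member of $\cV$ contains some $f(Y)$. It is
\emph{finitary} if there is a set $R$ of pairs $(w,n)$, with $w$ finite, such
that $f(Y)=\{n:\exists w\sse Y\ (w,n)\in R\}$ for all $Y\in\cU$. The following
fact is well known; see \cite{DT11}.

\begin{fact}\label{fact.monotone}
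$\cV\le_T\cU$ if and only if there is a monotone cofinal map $f:\cU\to\cV$.
\end{fact}

\begin{proof}
A monotone cofinal map sends bases to bases. Conversely, if $f_0$ sends bases
to bases, let $f(Y)=\bigcup\{f_0(Y'):Y'\in\cU,\ Y'\sse Y\}$. For $B\in\cV$,
the family $\{Y'\in\cU:f_0(Y')\not\sse B\}$ is not a base. So some $Y\in\cU$
contains none of its members, and then $f(Y)\sse B$.
\end{proof}

Fix $k\ge1$, and let $T=\om^{\le k}$, with root $\lr$. The length of a node
$u$ is $|u|$. If $|u|<k$, then $u$ is \emph{inner}, and $C_u$ denotes its set
of immediate successors. Fix an ordering $\prec$ of $T$ of type $\om$ in which
each node comes after its proper initial segments.

\begin{defn}
A \emph{system} assigns to each inner node $u$ a nonprincipal ultrafilter
$\cW_u$ on $C_u$. A set $A\sse T$ is \emph{large} if $\lr\in A$ and
$A\cap C_u\in\cW_u$ for every inner $u$. For $A\sse T$ and $l\le k$, let
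\[
A(l)=\{v\in\om^l:\text{every initial segment of $v$, including $v$, is in }A\}.
\]
Let $\cU_l$ be the filter on $\om^l$ generated by the sets $A(l)$ with $A$
large.
\end{defn}

The large sets form a filter on $T$. Directly from the definition, a set
$Z\sse\om^{l+1}$ is in $\cU_{l+1}$ if and only if
$\{u\in\om^l:Z\cap C_u\in\cW_u\}\in\cU_l$. Thus $\cU_1,\dots,\cU_k$ are the
usual iterated sums, and they are nonprincipal ultrafilters. If $A$ is large
and $l\le m\le k$, then $\pi_l[A(m)]=A(l)$. Hence $\pi_l(\cU_m)=\cU_l$.

\begin{defn}
A set $A\sse T$ \emph{diagonalizes} a family $(A_x)_{x\in T}$ if $y\in A_x$
whenever $x,y\in A$ and $x\prec y$. A system is \emph{selective} if every
family $(A_x)_{x\in T}$ of large sets is diagonalized by a large set.
\end{defn}

\section{The generic ultrafilters as sums}\label{sec.generic}

We now force a selective system whose sum is $\cG_k$. Let $\bP$ be the
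collection of \emph{positive} sets, that is, subsets of $\om^k$ not in
$\Fin^{\otimes k}$, ordered by inclusion modulo the ideal. Let $\bQ$ consist
of the sets $A\sse T$ which contain the root and meet every $C_u$ in an
infinite set. Put $A'\le A$ if $(A'\setminus A)\cap C_u$ is finite for every
inner $u$. Then $\bQ$ is the full product of countably many copies of
$([\om]^\om,\sse^*)$. It is $\sigma$-closed, so it adds no reals. A generic
filter $H\sse\bQ$ yields the system $\cW_u=\{A\cap C_u:A\in H\}$, and every
member of $H$ is large.

\begin{prop}\label{prop.generic}
If $H$ is $\bQ$-generic over $V$, then this system is selective in $V[H]$, and
$\cU_k$ is $\bP$-generic over $V$. Moreover, each $Z\in\bP$ is forced into
$\cU_k$ by some condition in $\bQ$.
\end{prop}

\begin{proof}
Let $(A_x)_{x\in T}$ be a family of large sets. It is coded by a real, so it
lies in $V$. We claim that densely many $A\in\bQ$ either diagonalize it or
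satisfy $A\cap A_x\cap C_u=\emptyset$ for some $x$ and $u$. Let $A'\in\bQ$. If
some $(A'\setminus A_x)\cap C_u$ is infinite, remove $A_x\cap C_u$ from $A'$.
Otherwise, let $u_0,u_1,\dots$ list each inner node infinitely often, and
choose $\lr=y_0\prec y_1\prec\cdots$ with
\[
y_{m+1}\in C_{u_m}\cap A'\cap A_{y_0}\cap\dots\cap A_{y_m}.
\]
Then $\{y_m:m<\om\}$ is a diagonalizing condition below $A'$. This proves the
claim. A member of $H$ is large, so it cannot satisfy the second alternative.
Hence the system is selective.

By induction on $k$, a set is positive if and only if it contains
$X\cap\om^k$ for some subtree $X$ of $T$ in which every inner node has
infinitely many immediate successors. In particular, $A(k)$ is positive for
each $A\in\bQ$. So the ultrafilter $\cU_k$ consists of positive sets and is a
filter in $\bP$. Suppose that $A\in\bQ$ and $Z\sse A(k)$ is positive. Take such
a subtree $X$ for $Z$. Then $X\sse A$, and
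\[
A'=X\cup\bigcup\{A\cap C_u:u\text{ is inner and }u\notin X\}
\]
is a condition with $A'\sse A$ and $A'(k)=X\cap\om^k\sse Z$. It follows that
$\{A\in\bQ:A(k)\in\cD\}$ is dense for every dense open $\cD\sse\bP$ in $V$.
Thus $\cU_k$ is generic. Taking $A=T$ gives the last assertion.
\end{proof}

\section{Classification of iterated limits}\label{sec.limits}

In this section and the next we work in ZFC with a fixed selective system. We
describe the iterated limits that we need and then find their Tukey types.

A \emph{finite tree} is a nonempty finite subset of $T$ which is closed under
initial segments. The letters $s,t$ always denote finite trees, and $\max s$
is the $\prec$-greatest node of $s$. We write
\[
s_0=\{\lr\},\qquad s+y=s\cup\{y\},\qquad t|x=\{z\in t:z\preceq x\}.
\]
For each $x\in T$, only finitely many $s$ have $\max s\preceq x$.

\begin{defn}
A \emph{plan} is a set $\cS$ of finite trees with the following data. Each
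$s\in\cS$ is either
\begin{enumerate}
\item \emph{terminal}, and has a \emph{value} $n(s)\in\om$; or
\item \emph{nonterminal}, and has a designated inner node $u(s)\in s$ and a
set $E_s\in\cW_{u(s)}$ of nodes $\succ\max s$.
\end{enumerate}
In case (2), each passage from $s$ to $s+y$ with $y\in E_s$ is a \emph{step}.
We require that $\cS$ consist exactly of the trees reached from $s_0$ in
finitely many steps, and that there be no infinite sequence of consecutive
steps.

Define ultrafilters $p_s$ on $\om$, for $s\in\cS$, by well-founded recursion.
If $s$ is terminal, then $p_s$ is principal at $n(s)$. Otherwise,
\[
B\in p_s\iff\{y\in E_s:B\in p_{s+y}\}\in\cW_{u(s)}.
\]
The \emph{limit} of the plan is $p_{s_0}$.
\end{defn}

Nodes are added in $\prec$-increasing order, so each $t\in\cS$ is reached in
only one way, namely through the trees $t|x$. Every large set $A$ contains a
terminal tree: start from $s_0$, and keep adding nodes from the infinite sets
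$E_s\cap A$.

\begin{defn}
A node $y$ is \emph{active} in a terminal tree $t$ if it is added, on the way
to $t$, by a step from $s$ to $s+y$ with $p_{s+y}\ne p_s$. The \emph{active
height} of the plan is the least $l\le k$ for which there is a large $A$ such
that no terminal $t\sse A$ has an active node of length greater than $l$.
\end{defn}

\begin{example}
Let $k=2$. Consider the plan which adds a node $(i)$, then a node $(i,j)$, and
then a node $(i')$. If the value codes the pair $(i,i')$, then $(i,j)$ is never
active, the active height is $1$, and the limit is a copy of the Fubini square
of $\cU_1$. If the value codes $(i,j,i')$, then the active height is $2$.
\end{example}

Fix a plan $\cS$. Our basic tool says that $p_s$ can be kept constant on
finitely many sets at a time.

\begin{lem}\label{lem.stable}
Let $\cB_x$, $x\in T$, be finite subsets of $\cP(\om)$ which increase with $x$.
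There is a large $A$ with the following properties.
\begin{enumerate}
\item[(a)] If $s$ to $s+y$ is a step, $x,y\in A$, and
$\max s\preceq x\prec y$, then $p_s\cap\cB_x=p_{s+y}\cap\cB_x$.
\item[(b)] If $t\sse A$ is terminal, $x\in A$, and $B\in\cB_x$, then
$n(t)\in B$ if and only if $B\in p_{t|x}$.
\end{enumerate}
\end{lem}

\begin{proof}
For nonterminal $s$ and $B\sse\om$, the set of $y\in E_s$ such that $p_{s+y}$
and $p_s$ disagree on $B$ is not in $\cW_{u(s)}$. Obtain $A_x$ by removing
these sets from $T$, for the finitely many pairs $(s,B)$ with
$\max s\preceq x$ and $B\in\cB_x$. Each $A_x$ is large. Let $A$ be a large set
diagonalizing $(A_x)_{x\in T}$. Then (a) holds.

For (b), consider any step from $s$ to $s+y$ on the way from $t|x$ to $t$. Let
$x'$ be the later of $x$ and $\max s$. Then $x',y\in A$,
$\max s\preceq x'\prec y$, and $B\in\cB_{x'}$. By (a), $p_s$ and $p_{s+y}$
agree on $B$. Hence $p_{t|x}$ agrees on $B$ with $p_t$, which is principal at
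$n(t)$.
\end{proof}

Taking every $\cB_x$ to be $\{B\}$, and $x=\lr$ in (b), gives the following.

\begin{cor}\label{cor.values}
If $B\in p_{s_0}$, then there is a large $A$ such that $n(t)\in B$ for every
terminal $t\sse A$.
\end{cor}

The next lemma takes the place of the Ramsey-classification theorem of
\cite{D}.

\begin{lem}\label{lem.recover}
There is a large $A$ such that any two terminal trees $t,t'\sse A$ with
$n(t)=n(t')$ have the same active nodes.
\end{lem}

\begin{proof}
Choose finite families $\cB_x$, increasing with $x$, so that any two distinct
ultrafilters in the finite set $\{p_s:s\in\cS,\ \max s\preceq x\}$ disagree on
some member of $\cB_x$. Let $A$ be given by Lemma \ref{lem.stable}, and let
$t,t'\sse A$ be terminal with $n(t)=n(t')$. For each $x\in A$, part (b) shows
that $p_{t|x}$ and $p_{t'|x}$ agree on $\cB_x$. Therefore $p_{t|x}=p_{t'|x}$.

Now let $y\in A$ be other than the root, and let $x$ be its immediate
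$\prec$-predecessor in $A$. Then $y$ is active in $t$ exactly when
$p_{t|x}\ne p_{t|y}$, and likewise for $t'$. So $t$ and $t'$ have the same
active nodes.
\end{proof}

\begin{thm}\label{thm.class}
Suppose that a plan has nonprincipal limit $\cV$ and active height $l$. Then
$l\ge1$ and
\[
\cU_l\le_{RK}\cV\le_T\cU_l.
\]
The second reduction is given by a finitary monotone cofinal map.
\end{thm}

\begin{proof}
Fix a large set $A^*$ which satisfies Lemma \ref{lem.recover} and in which no
terminal tree has an active node of length greater than $l$. If $l=0$, then
$\cV=p_t$ for any terminal $t\sse A^*$, so $\cV$ is principal. Hence $l\ge1$.

\smallskip
\emph{Proof that $\cU_l\le_{RK}\cV$.}
By Lemma \ref{lem.recover}, there is a function $g:\om\to\om^l$ with this
property: whenever a terminal $t\sse A^*$ has an active node of length $l$,
$g(n(t))$ is the $\prec$-least such node.

Let $Y\in\cU_l$ and $B\in\cV$. By Corollary \ref{cor.values}, choose a large
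$A\sse A^*$ such that $A(l)\sse Y$ and all terminal trees in $A$ have their
values in $B$. By the minimality of $l$, some terminal $t\sse A$ has an active
node of length $l$. Then $n(t)\in B$ and
\[
g(n(t))\in t\cap\om^l\sse A(l)\sse Y.
\]
Thus $g^{-1}[Y]$ meets every member of $\cV$, and so belongs to $\cV$. Hence
$g(\cV)=\cU_l$.

\smallskip
\emph{Proof that $\cV\le_T\cU_l$.}
For $Y\sse\om^l$, let $\widehat Y$ be the set of all initial segments of
members of $Y$. Call a terminal tree $t\sse A^*$ \emph{$Y$-spread} if each step
from $s$ to $s+y$ on the way to $t$ with $|y|\le l$ satisfies
\[
y\in\widehat Y\qquad\text{and}\qquad
\max s\preceq x\prec y\ \text{ for some }x\in\widehat Y.
\]
Let $D(Y)=\{n(t):t\text{ is $Y$-spread}\}$. The map $D$ is monotone. It is
finitary, because a $Y$-spread tree is $w$-spread for some finite $w\sse Y$.

First, $D(Y)\ne\emptyset$ for each $Y\in\cU_l$. To see this, take a large
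$A\sse A^*$ with $A(l)\sse Y$. Starting from $s_0$, choose each new node
$y\in E_s\cap A$ so late that some $x$ in the infinite set $\widehat Y$
satisfies $\max s\preceq x\prec y$. We reach a terminal $t\sse A$. Each node of
$t$ of length at most $l$ extends to a member of $A(l)$, so $t$ is $Y$-spread.

Second, for each $B\in\cV$ there is $Y\in\cU_l$ with $D(Y)\sse B$. Let $A$ be
given by Lemma \ref{lem.stable} with every $\cB_x=\{B\}$. Put $Y=A(l)$, so that
$\widehat Y\sse A$. Let $t$ be $Y$-spread, and consider a step from $s$ to
$s+y$ on the way to $t$. If $|y|>l$, then $p_{s+y}=p_s$, because $t\sse A^*$.
If $|y|\le l$, then $p_{s+y}$ and $p_s$ agree on $B$ by Lemma
\ref{lem.stable}(a). Since $B\in p_{s_0}$, it follows that $B\in p_t$, that is,
$n(t)\in B$.

Finally, $D(Y)\in\cV$ for each $Y\in\cU_l$. Otherwise, the second point gives
$Y'\in\cU_l$ with $D(Y')\cap D(Y)=\emptyset$. Then $D(Y\cap Y')=\emptyset$,
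contrary to the first point. So $D$ is a monotone cofinal map from $\cU_l$ to
$\cV$.
\end{proof}

\section{Cofinal maps from selective sums}\label{sec.cofinal}

One more diagonalization shows that Theorem \ref{thm.class} applies to every
nonprincipal Tukey predecessor of $\cU_k$.

\begin{thm}\label{thm.rep}
Let $1\le j\le k$, and let $\cV\le_T\cU_j$ be an ultrafilter on $\om$. Then
$\cV$ is the limit of a plan whose trees are all contained in $\om^{\le j}$.
\end{thm}

\begin{proof}
Let $f:\cU_j\to\cV$ be monotone and cofinal, and put $F(A)=f(A(j))$ for large
$A$. In this proof, ``tree'' means a finite tree contained in $\om^{\le j}$.
Give a tree $s$ rank $0$ if some $n$ belongs to $F(A)$ for every large
$A\supseteq s$. Give it rank $\alpha>0$ if it has no smaller rank and there is
$u\in s$ with $|u|<j$ such that $s+y$ has rank less than $\alpha$ for
$\cW_u$-almost all $y$.

We show that $s_0$ has a rank. Let $s$ be any unranked tree. For each $n$ there
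is a large $A\supseteq s$ with $n\notin F(A)$. For each $u\in s$ with $|u|<j$,
the tree $s+y$ is unranked for $\cW_u$-almost all $y$. Intersecting finitely
many large sets, we obtain a large $L_s\supseteq s$ such that
\begin{enumerate}
\item[(i)] $\min F(L_s)$ is at least the number of nodes in $s$;
\item[(ii)] if $y\in L_s$ and $s+y$ is a tree, then $s+y$ is unranked.
\end{enumerate}
Let $A$ be a large set diagonalizing the sets
\[
A_x=T\cap\bigcap\{L_s:s\text{ is unranked and }\max s\preceq x\}.
\]
Enumerate $\bigcup_{i\le j}A(i)$ as $\lr=y_0\prec y_1\prec\cdots$, and let
$s_m$ be the tree $\{y_0,\dots,y_m\}$. If $s_m$ is unranked, then every $y_i$
lies in $L_{s_m}$: for $i\le m$ because $s_m\sse L_{s_m}$, and for $i>m$ by
diagonalization. In that case $s_{m+1}$ is unranked by (ii), and
$A(j)\sse L_{s_m}(j)$, whence $\min F(A)>m$ by (i). So if $s_0$ were unranked,
we would have $\min F(A)>m$ for every $m$, which is absurd.

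Now declare the trees of rank $0$ to be terminal, and let $n(s)$ be a witness
that $s$ has rank $0$. If $s$ has positive rank, let $u(s)$ be a witness to its
rank. Let $E_s$ be the set of $y\in C_{u(s)}$ such that $y\succ\max s$ and
$s+y$ has smaller rank than $s$. Ranks decrease at every step, so the trees
reached from $s_0$ form a plan.

Let $B\in p_{s_0}$ and $B'\in\cV$. By Corollary \ref{cor.values} and the
cofinality of $f$, there is a large $A$ such that $F(A)\sse B'$ and all
terminal trees in $A$ have their values in $B$. For any terminal $t\sse A$, we
have $n(t)\in B\cap F(A)\sse B\cap B'$. So every member of $p_{s_0}$ meets every
member of $\cV$, and the two ultrafilters are equal.
\end{proof}

\section{The Tukey structure below the generic ultrafilters}\label{sec.Tukey}

We can now prove the results of \cite{D} on $\cG_k$. Throughout this section,
$k\ge2$ and $\cG_k$ is generic for $\cP(\om^k)/\Fin^{\otimes k}$.

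If one of the three statements below failed, some $Z\in\bP$ would force its
failure. By Proposition \ref{prop.generic}, it would then fail for a generic
ultrafilter of the form $\cU_k$, obtained from a $\bQ$-generic $H$. So we may
assume that $\cG_k=\cU_k$. Then $\pi_l(\cG_k)=\cU_l$, and the models
$V\sse V[\cG_k]\sse V[H]$ have the same reals. This has two consequences.
\begin{enumerate}
\item[(A)] Ultrafilters in $V[\cG_k]$, and monotone cofinal maps between them,
remain such in $V[H]$.
\item[(B)] Suppose that, in $V[H]$, two ultrafilters from $V[\cG_k]$ are
related by a Rudin--Keisler map or by a finitary monotone cofinal map. Then the
same is true in $V[\cG_k]$, since the map is coded by a real.
\end{enumerate}
We apply Sections \ref{sec.limits} and \ref{sec.cofinal} in $V[H]$, where the
system is selective.

\begin{prop}\label{prop.strict}
In $V[\cG_k]$, $\pi_l(\cG_k)<_T\pi_{l+1}(\cG_k)$ whenever $1\le l<k$.
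\end{prop}

\begin{proof}
The projection shows that $\pi_l(\cG_k)\le_T\pi_{l+1}(\cG_k)$. Suppose that the
reverse reduction also holds. By (A) and Theorem \ref{thm.rep}, with the
countable set $\om^{l+1}$ as the set of values, $\cU_{l+1}$ is the limit of a
plan whose trees lie in $\om^{\le l}$.

Obtain $A_x$ by removing from $T$ the finitely many $v\in\om^{l+1}$ such that
$p_s$ is principal at $v$ for some $s$ with $\max s\preceq x$. Let $A$ be a
large set which diagonalizes $(A_x)_{x\in T}$ and satisfies Lemma
\ref{lem.stable} for $\cB_x=\{\{v\}:v\in\om^{l+1},\ v\preceq x\}$. Since
$A(l+1)\in p_{s_0}$, Corollary \ref{cor.values} yields a terminal $t\sse A$
whose value $v$ lies in $A(l+1)$. By Lemma \ref{lem.stable}(b), $p_{t|v}$ is
principal at $v$. So $v\notin A_x$, where $x=\max(t|v)$. But $v\notin t$,
because $|v|=l+1$, and hence $x\prec v$. As $x,v\in A$, this contradicts
diagonalization.
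\end{proof}

\begin{thm}\label{thm.main}
In $V[\cG_k]$, every nonprincipal ultrafilter $\cV\le_T\cG_k$ satisfies
$\cV\equiv_T\pi_l(\cG_k)$ for some $l$ with $1\le l\le k$. Moreover,
$\pi_l(\cG_k)\le_{RK}\cV$.
\end{thm}

\begin{proof}
We may take $\cV$ to be on $\om$. By Fact \ref{fact.monotone} and (A), we have
$\cV\le_T\cU_k$ in $V[H]$. By Theorem \ref{thm.rep}, $\cV$ is the limit of a
plan. If $l$ is its active height, then Theorem \ref{thm.class} gives
$\cU_l\le_{RK}\cV\le_T\cU_l$. By (B), both reductions hold in $V[\cG_k]$.
\end{proof}

\begin{thm}\label{thm.rk}
In $V[\cG_k]$, every nonprincipal ultrafilter $\cV\le_{RK}\cG_k$ satisfies
$\cV\equiv_{RK}\pi_l(\cG_k)$ for some $l$ with $1\le l\le k$.
\end{thm}

\begin{proof}
Let $\cV=\theta(\cU_k)$, where $\theta:\om^k\to\om$. For $v\in T$, let $b_v$ be
the tree of initial segments of $v$. These trees form a plan: if $v$ is inner,
put $u(b_v)=v$ and $E_{b_v}=C_v$; otherwise, make $b_v$ terminal with value
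$\theta(v)$. By Corollary \ref{cor.values}, every member of the limit contains
$\theta[A(k)]$ for some large $A$, so the limit is $\cV$.

Let $l$ be the active height, witnessed by $A$. Theorem \ref{thm.class} gives
$l\ge1$ and $\cU_l\le_{RK}\cV$. For $v\in A(k)$ we have
$p_{b_v}=p_{b_{\pi_l(v)}}$, so $\theta(v)$ depends only on $\pi_l(v)$. Hence
$\cV\le_{RK}\cU_l$. By (B), both reductions hold in $V[\cG_k]$.
\end{proof}

\section{Further directions}

Sections \ref{sec.limits} and \ref{sec.cofinal} use nothing about the system
except that it is selective. For $k=1$, a selective system is just a selective
ultrafilter. So Theorems \ref{thm.class} and \ref{thm.rep} also prove
Todorcevic's minimality theorem without the Pudl\'ak--R\"odl Theorem. We have
not reproved the Ramsey-theoretic results of \cite{D} on the spaces
$\mathcal{E}_k$, which are of independent interest.

The ideals $\Fin^{\otimes\alpha}$ for infinite $\alpha<\om_1$ live on
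well-founded trees of infinite rank. There a single integer cannot describe
where the active nodes lie. Indeed, Benhamou and Dobrinen \cite{BeD} report
unpublished work of Dobrinen which finds continuum many Tukey types below the
generic ultrafilter $\cG_\alpha$ when $\om<\alpha<\om_1$.

\begin{problem}
Find an invariant of plans on well-founded trees which generalizes active
height and determines the Tukey type of the limit.
\end{problem}

\end{document}
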